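\documentclass{amsart}
\usepackage{amsmath,amssymb,amscd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\newcommand\bHP{\mathbf{HP}}
\newcommand\conj[1]{\langle #1\rangle}
\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\kk{\mathbf k}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cE{\mathcal E}
\newcommand\cH{\mathcal H}
\newcommand\cL{\mathcal L}
\newcommand\cO{\mathcal O}
\newcommand\cS{\mathcal S}
\newcommand\sH{\mathsf H}
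\newcommand\mfk{\mathfrak}
\newcommand\fin{\mathrm{fin}}

\begin{document}

\title[Crossed products by discrete groups]{The periodic cyclic homology of crossed products of affine varieties by arbitrary discrete groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the periodic cyclic homology of $A\rtimes\Gamma$ for every finitely generated commutative complex algebra $A$ and every discrete group $\Gamma$ acting on it. The answer involves only the singular cochains of the fixed point sets and the action of the centralizers on them. The variety may be singular, the fixed points may be degenerate, and there may be infinitely many conjugacy classes. For a faithful action on an irreducible variety, the elements of infinite order contribute nothing. The formula extends to Azumaya algebras, and the vanishing theorem to all finite type algebras. We apply the results to polynomial automorphisms and to the Markov surface.
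\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

An action of a discrete group $\Gamma$ on a unital complex algebra $A$ defines the crossed product $A\rtimes\Gamma=\bigoplus_{\gamma\in\Gamma}A\gamma$, in which $\gamma a=\gamma(a)\gamma$. Suppose that $A$ is commutative and finitely generated, and let $V$ be its set of maximal ideals, with the complex topology. Feigin and Tsygan \cite{FT} identified the periodic cyclic homology of $A$ with the cohomology of $V$. Brodzki, Dave, and Nistor \cite{BDN} proved that, for $\Gamma$ \emph{finite},
\begin{equation}\label{eq.BDN}
 \HP_q(A\rtimes\Gamma)\ \cong\ \bigoplus_{\conj\gamma}\,\bigoplus_{k\in\ZZ}\,H^{q-2k}(V^\gamma;\CC)^{C_\gamma}.
\end{equation}
Here $\conj\gamma$ runs over the conjugacy classes, $C_\gamma$ is the centralizer of $\gamma$, and $V^\gamma$ is its fixed point set.

For finite groups and smooth varieties, Tabuada and Van den Bergh \cite{TV} extended \eqref{eq.BDN} to Azumaya algebras. Khan \cite{Khan} compared periodic cyclic homology with topological $K$-theory for singular Deligne--Mumford stacks of finite type. For infinite groups, the closest earlier work is that of Ponge \cite{Ponge}, which follows the results of \cite{BN,Crainic} on manifolds. He computes the component of one conjugacy class when $V$ is smooth and $\gamma$ acts \emph{cleanly}, that is, $V^\gamma$ is smooth and $1-d\gamma$ is invertible on its normal bundle.

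Three cases were thus left open for infinite groups: singular varieties, elements that do not act cleanly, and infinitely many conjugacy classes taken together. The last one is a separate problem, because $\HP$ does not commute with infinite direct sums (see Remark \ref{rem.heis}). We settle all three.

Let $N_\gamma:=C_\gamma/\gamma^\ZZ$. We place the singular cochains of $V^\gamma$ in nonpositive homological degrees and consider the hyperhomology groups
\begin{equation}\label{eq.H}
 \cH_j(\gamma)\,:=\,H_j\big(N_\gamma;\,\mathcal C^{-*}(V^\gamma;\CC)\big).
\end{equation}
There is a spectral sequence $H_p(N_\gamma;H^q(V^\gamma;\CC))\Rightarrow\cH_{p-q}(\gamma)$. If $\gamma$ has infinite order, then the central extension $\ZZ\to C_\gamma\to N_\gamma$ has an Euler class $e_\gamma\in H^2(N_\gamma;\ZZ)$, which acts on $\cH_*(\gamma)$ by cap product. Let $\cH^\fin_j$ and $\cH^\infty_j$ be the direct sums of the groups \eqref{eq.H} over the conjugacy classes of finite and of infinite order. The cyclic complex of $A\rtimes\Gamma$ splits in the same way, so $\HP_q=\HP_q^\fin\oplus\HP_q^\infty$.

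\begin{theorem}\label{thm.main}
Let $A$ be a finitely generated commutative complex algebra and let $\Gamma$ be any group acting on $A$.
\begin{enumerate}
\item[(i)] We have $\HP^\fin_q(A\rtimes\Gamma)\cong\prod_{k\in\ZZ}\cH^\fin_{q+2k}$.
\item[(ii)] There is an exact sequence
\begin{equation*}
 0\to{\varprojlim_k}^1\,\cH^\infty_{q+1+2k}\to\HP^\infty_q(A\rtimes\Gamma)\to\varprojlim_k\,\cH^\infty_{q+2k}\to0,
\end{equation*}
where the limits are taken along the cap products with the classes $e_\gamma$.
\item[(iii)] If no element of infinite order fixes an irreducible component of $V$ pointwise, then $\HP^\infty_*(A\rtimes\Gamma)=0$.
\end{enumerate}
In particular, for every faithful action on an irreducible affine variety $V$,
\begin{equation*}
 \HP_q(\cO[V]\rtimes\Gamma)\ \cong\ \prod_{k\in\ZZ}\ \bigoplus_{\conj\gamma\text{ of finite order}}H_{q+2k}\big(C_\gamma;\,\mathcal C^{-*}(V^\gamma;\CC)\big).
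\end{equation*}
\end{theorem}

For $\Gamma$ finite this is \eqref{eq.BDN}. For $A=\CC$ it reduces to Burghelea's computation for group algebras \cite{Burghelea}.

Recall from \cite{KNS} that a unital algebra is of \emph{finite type} if it is a finite module over a finitely generated central subalgebra. Its center is then finitely generated, and $V$ will denote the variety of the center.

\begin{theorem}\label{thm.nc}
Let $\Gamma$ be any group acting on a finite type algebra $A$.
\begin{enumerate}
\item[(a)] If $A$ is an Azumaya algebra, then (i) and (ii) above hold, with the coefficients $\CC$ in \eqref{eq.H} replaced by the rank one local system $L_\gamma$ of Subsection \ref{ssec.ft}.
\item[(b)] If no element of infinite order acts trivially modulo a minimal prime ideal of $A$, then $\HP^\infty_*(A\rtimes\Gamma)=0$.
\end{enumerate}
\end{theorem}

We do not obtain a formula for $\HP^\fin$ when $A$ is of finite type but not Azumaya.

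Both theorems rest on two estimates that are uniform in $\gamma$. The first concerns automorphisms of finite order. We complete along the singular locus, as in \cite{KNS}, and compare with a single resolution of singularities by means of Deligne's towers of coherent sheaves \cite{Deligne}. The second, Theorem \ref{thm.euler}, concerns automorphisms of infinite order. It says that $e_\gamma$ is nilpotent, with a bounded exponent, in the equivariant cohomology of $V^\gamma$. Its proof uses the jets of $\gamma$ at the fixed points and the degree argument of Bott's vanishing theorem \cite{Bott}. The use of nilpotent Euler classes to kill components of cyclic homology goes back to \cite{Eckmann,Nistor}.

The first section sets up twisted cyclic complexes and a language for uniform estimates. The second proves the two estimates and deduces the theorems. The last one contains examples. All algebras are unital and complex. Varieties are reduced, but may be reducible.

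\section{Basic definitions}

\subsection{Twisted cyclic homology}

In what follows, $G$ is a group, $\gamma\in G$ is central, and $N:=G/\gamma^\ZZ$.

\begin{definition}
A \emph{$(G,\gamma)$-complex} is a bounded below graded $\CC[G]$-module $K$ with $G$-maps $b$ and $B$, of degrees $-1$ and $1$, such that $b^2=B^2=0$ and $bB+Bb=1-\gamma^{-1}$. Its $b$-homology groups $H_q(K)$ are $N$-modules.
\end{definition}

These are equivariant parachain complexes in the sense of \cite{GJ}. We use three kinds of examples.

First, let $G$ act on an algebra $A$. We let $\cB(A,\gamma)$ be the normalized complex $A\otimes(A/\CC)^{\otimes*}$ of the paracyclic module with cyclic operator
\begin{equation*}
 t(a_0\otimes\dots\otimes a_q)=\gamma^{-1}(a_q)\otimes a_0\otimes\dots\otimes a_{q-1}.
\end{equation*}
Its homology is the twisted Hochschild homology $\HH_q(A,\gamma)=H_q(A,{}_\gamma A)$. Here $H_q(A,M)=\Tor_q^{A^e}(A,M)$ with $A^e=A\otimes A^{\rm op}$, and ${}_\gamma M$ is the bimodule $M$ with its left action twisted by $\gamma^{-1}$.

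Second, the normalized homogeneous bar resolution $P$ of the $G$-module $\CC$ is a $(G,\gamma)$-complex, for $t(g_0,\dots,g_p)=(\gamma^{-1}g_p,g_0,\dots,g_{p-1})$.

Third, a bounded cochain complex $(W,d)$ of $N$-modules gives two $(G,\gamma)$-complexes. The complex $W^+$ has $W^q$ in degree $q$, with $b=0$ and $B=d$. The complex $W^-$ has $W^q$ in degree $-q$, with $b=d$ and $B=0$.

For any $(G,\gamma)$-complex $K$, the space $P\otimes_GK$ is a mixed complex. Its differentials on $P_p\otimes_GK$ are $b\otimes1+(-1)^p\otimes b$ and $B\otimes1+(-1)^p\gamma^{-1}\otimes B$. We write $\HC_j(K)$ for its cyclic homology and $S$ for the periodicity operator.

Suppose that $\gamma$ has infinite order. An \emph{Euler triple} is a complex of $G$-modules $\CC\xrightarrow{\iota}M\xrightarrow{\varepsilon}\CC$ with $\iota$ injective, $\varepsilon$ surjective, and $\gamma-1=\iota\varepsilon$. It gives an exact sequence of $N$-modules
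\begin{equation}\label{eq.triple}
 0\to\CC\to\ker\varepsilon\to\coker\iota\to\CC\to0 .
\end{equation}
The standard triple is $M_0=\CC[G]/(\gamma-1)I_G$, where $I_G$ is the augmentation ideal. For $M_0$, the sequence \eqref{eq.triple} is the usual $2$-extension representing the Euler class $e\in H^2(N;\CC)$ of $\ZZ\to G\to N$. Signs will play no role.

Euler triples of equivariant sheaves are defined in the same way. We write $H^*_N$ for equivariant sheaf cohomology. For constant coefficients on a variety, it is the cohomology of the Borel construction.

\begin{lemma}\label{lem.triple}
Let $N$ act holomorphically on a complex manifold $\Sigma$. For any Euler triple $\cO\to\mathcal M\to\cO$ of $G$-equivariant $\cO$-modules, the class of \eqref{eq.triple} in $H^2_N(\Sigma;\cO)$ is the image of $e$.
\end{lemma}

\begin{proof}
Let $\mathcal M'=\cO\otimes M_0$ and $\mathcal D=(\mathcal M\times_\cO\mathcal M')/(\iota,\iota')\cO$. The complex $\cO\to\mathcal D\to\cO$ defines, as in \eqref{eq.triple}, a $2$-extension whose class is the difference of those of $\mathcal M$ and $\mathcal M'$. But $\gamma$ acts trivially on $\mathcal D$. So this $2$-extension comes from a three-step filtration of an $N$-equivariant sheaf, and its class is zero.
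\end{proof}

The next lemma is known \cite{Burghelea,Nistor,Ponge}.

\begin{lemma}\label{lem.burg}
Let $K$ be a $(G,\gamma)$-complex with $B=0$. If $\gamma$ has finite order, then $\HC_j(K)\cong\bigoplus_{k\ge0}H_{j-2k}(N;K)$ and $S$ is the projection. If $\gamma$ has infinite order, then $\HC_j(K)\cong H_j(N;K)$ and $S$ is the cap product with $\pm e$.
\end{lemma}

\begin{proof}
Since $\gamma$ acts trivially on $K$, we have $P\otimes_GK=\bar P\otimes_NK$. Here $\bar P=P/(\gamma-1)P$ is a mixed complex of free $N$-modules, with homology $H_*(\gamma^\ZZ;\CC)$.

If $\gamma$ has finite order, let $Q$ be a free $N$-resolution of $\CC$, with $B=0$. The quasi-isomorphisms of mixed complexes $\bar P\leftarrow\bar P\otimes Q\to Q$ give the result.

If $\gamma$ has infinite order, then $B:H_0(\bar P)\to H_1(\bar P)$ is an isomorphism. Hence the cyclic complex of $\bar P$ is a free resolution of $\CC$. Its endomorphism $S$ represents the class of $0\to H_1(\bar P)\to\bar P_1/b\bar P_2\to\bar P_0\to\CC\to0$. As $P_1/bP_2=I_G$, this is the sequence \eqref{eq.triple} for $M_0$.
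\end{proof}

\subsection{Crossed products and families}

We use the following standard result \cite{FT,GJ,Nistor}, in the form given in \cite{Ponge}.

\begin{proposition}\label{prop.decomp}
Let $\Gamma$ act on $A$. The component of $\conj\gamma$ in $\HC_j(A\rtimes\Gamma)$ is isomorphic to $\HC_j(\cB(A,\gamma))$, formed for the pair $(C_\gamma,\gamma)$. The isomorphism is natural in $A$ and commutes with $S$.
\end{proposition}

A tower $(M_n)_{n\ge1}$ is \emph{pro-zero} if for each $n$ the map $M_{n'}\to M_n$ vanishes for some $n'$. A map of towers is a \emph{pro-isomorphism} if its kernel and cokernel are pro-zero. It is then invertible in the abelian category of pro-vector spaces, and it preserves $\varprojlim$ and $\varprojlim^1$.

\begin{definition}
Fix an indexed set of pairs $(G,\gamma)$. A \emph{family} consists of one $(G,\gamma)$-complex for each pair. Any homology group of a family is the \emph{direct sum} of those of its members. For a tower of families $K=(K_n)$, with a common lower bound on all degrees, we put
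\begin{equation*}
 \bHP_j(K)\,:=\,\big(\HC_{j+2n}(K_n)\big)_n ,
\end{equation*}
with the maps of the tower composed with $S$. A single family is viewed as a constant tower. We call $K$ \emph{negligible} if all $\bHP_j(K)$ are pro-zero. A morphism is an \emph{equivalence} if it induces pro-isomorphisms on all $\bHP_j$.
\end{definition}

For families, the index $n'$ in the definition of pro-zero is thus independent of the pair $(G,\gamma)$. Short exact sequences give long exact sequences for $\bHP_*$, and a tower of negligible families is negligible.

\begin{lemma}\label{lem.equiv}\
\begin{enumerate}
\item[(a)] A morphism inducing pro-isomorphisms on all $H_q$ is an equivalence.
\item[(b)] For towers $W$ of families of cochain complexes of $N$-modules in a fixed range of degrees $[0,c]$, there is a natural pro-isomorphism $\bHP_j(W^-)\to\bHP_j(W^+)$.
\item[(c)] If the groups $G$ act on an algebra $A$ and preserve a nilpotent ideal $J$, then $\cB(A,\gamma)\to\cB(A/J,\gamma)$ is an equivalence.
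\item[(d)] Let $K$ be a family in degrees $\ge0$ in which every $\gamma$ has infinite order. If a fixed power $e^\kappa$ annihilates $H_*(N;H_q(K))$ for all $q$, then $K$ is negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $K$ be the cone. The towers $H_p(G;H_q(K_n))$ are pro-zero. By the usual spectral sequences, so is $(\HC_j(K_n))_n$ for each $j$.

(b) Map the cyclic complex of $\bar P\otimes_NW^-$ to that of $\bar P\otimes_NW^+$ by $S^q$ on the part involving $W^q$. This is a surjective chain map of degree zero. It commutes with $S$, and $S^c$ kills its kernel.

(c) We use Goodwillie's theorem in its quantitative form \cite[II.5]{Goodwillie}, \cite[4.1.15]{Loday}. For an ideal $J'$ of an algebra $A'$ with $J'^c=0$, it says that $S^s:\HC_{j+2s}(A',J')\to\HC_j(A',J')$ vanishes for an $s$ depending only on $c$ and $j$. Apply it to $J\rtimes G\subset A\rtimes G$ and use Proposition \ref{prop.decomp}.

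(d) The canonical truncations $\tau_{\ge q}K$ are $(G,\gamma)$-subcomplexes. The quotient $\tau_{\ge q}K/\tau_{\ge q+1}K$ maps quasi-isomorphically to $H_q(K)$, placed in degree $q$. By Lemma \ref{lem.burg}, $S^\kappa$ maps $\HC_*(\tau_{\ge q}K)$ into the image of $\HC_*(\tau_{\ge q+1}K)$. Since $\HC_j(\tau_{\ge j+1}K)=0$, the image of $S^{\kappa(j+1)}$ in $\HC_j(K)$ is zero.
\end{proof}

\subsection{Finite type algebras and differential forms}\label{ssec.ft}

Let $G$ act on a finite type algebra $A$ with center $\kk$. Let $R$ be the quotient of $\kk$ by the ideal generated by all $\gamma(z)-z$, $z\in\kk$. We use three facts from \cite{BDN}. The $\kk$-modules $\HH_q(A,\gamma)$ are finitely generated. Their formation commutes with localization at a point of $V^\gamma$. Finally, if $\kk$ is smooth and $\gamma$ acts with finite order, then $R$ is smooth and the map
\begin{equation}\label{eq.HKR}
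 \chi:\HH_q(\kk,\gamma)\to\Omega^q_R,\qquad z_0\otimes\dots\otimes z_q\mapsto\tfrac1{q!}\,z_0\,dz_1\cdots dz_q,
\end{equation}
is an isomorphism. Note also that if $G$ acts semilinearly on a $\kk$-module and $\gamma$ acts trivially on it, then it is an $R$-module. This applies to $\HH_q(A,\gamma)$.

Now let $A$ be an Azumaya algebra. Automorphisms preserve its decomposition according to the rank, so we may assume that it has constant rank $r^2$. By the Skolem--Noether theorem, the elements $v$ of reduced norm one such that $\gamma(a)=v^{-1}av$ for all $a$ form a $\mu_r$-torsor over $\operatorname{Spec}R$. Let $\tilde R$ be its coordinate ring, and let $v\in\tilde A:=A\otimes_\kk\tilde R$ be the tautological element. The group $G$ acts on $\tilde A$ and fixes $v$, and $\gamma$ acts trivially on $\tilde R$.

Put $\cL:=(\tilde Rv)^{\mu_r}$. This is an $N$-equivariant line bundle, with the flat connection for which $dv=0$. We let $L_\gamma$ be its local system of flat sections on $V^\gamma$. For finite groups and smooth $V$, such local systems appear in \cite{TV}. If $A$ is commutative, then $L_\gamma=\CC$.

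The following is a twisted form of a result of \cite{CW}.

\begin{lemma}\label{lem.az}
We have $\HH_q(A,\gamma)\cong\cL\otimes_\kk\HH_q(\kk,\gamma)$, naturally with respect to equivariant base change.
\end{lemma}

\begin{proof}
The algebra $A^e$ is flat over $\kk^e$, and $A$ is projective over $A':=A\otimes_\kk A^{\rm op}=A^e\otimes_{\kk^e}\kk$. Hence $H_q(A,M)=A\otimes_{A'}H_q(\kk,M)$ for any bimodule $M$. By flatness, $H_q(\kk,{}_\gamma A)={}_\gamma A\otimes_\kk\HH_q(\kk,\gamma)$. Therefore $\HH_q(A,\gamma)=\HH_0(A,\gamma)\otimes_\kk\HH_q(\kk,\gamma)$. The module $\HH_0(A,\gamma)\otimes_R\tilde R=\HH_0(\tilde A,\gamma)$ is free on $v$, the coordinate of $a$ being the reduced trace of $v^{-1}a$. So $\HH_0(A,\gamma)=\cL$.
\end{proof}

We thus get $\chi:\HH_q(A,\gamma)\to\cL\otimes\Omega^q_R$. We need this map on the level of complexes.

\begin{lemma}\label{lem.zigzag}
Suppose that $\gamma^\nu$ acts trivially on $A$, with $\nu\ge1$. There are morphisms of $(G,\gamma)$-complexes in degrees $\ge-1$,
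\begin{equation*}
 \cB(A,\gamma)\longleftarrow\tilde\cB(A,\gamma)\longrightarrow(\cL\otimes\Omega^*_R)^+,
\end{equation*}
of which the first is a quasi-isomorphism, and which induce $\chi$ on homology. They are natural for the quotient maps $A\to A/JA$, with $J\subset\kk$ an invariant ideal, and these maps induce surjections on $\tilde\cB$.
\end{lemma}

\begin{proof}
If $A$ is commutative, take $\tilde\cB=\cB$ and the formula \eqref{eq.HKR}.

In general, $v^\nu$ is central of reduced norm one, so $v^{\nu r}=1$. Let $R'=\tilde R[u]/(u^{\nu r}-1)$, where $G$ fixes $u$ and $\mu_r$ acts on $u$ as it does on $v$. Then $u\mapsto v$ defines an equivariant algebra map $R'\to\tilde A$. Let $K'=\cB(\tilde A,\gamma)^{\mu_r}$, and let $K''$ be the part of $\cB(R',\gamma)^{\mu_r}$ of total degree $1$ modulo $\nu r$ in $u$. By the K\"unneth formula, $H_q(K'')=(u\HH_q(\tilde R))^{\mu_r}$. So $K''\to K'$ is a quasi-isomorphism, by Lemma \ref{lem.az} for $\tilde A$.

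Since $du=0$, the formula \eqref{eq.HKR} for $R'$ maps $K''$ to $(u\,\Omega^*_{\tilde R})^{\mu_r}=\cL\otimes\Omega_R^*$. We let $\tilde\cB(A,\gamma)$ be the homotopy fiber product of $\cB(A,\gamma)\to K'\leftarrow K''$, that is, the shifted cone of $\cB(A,\gamma)\oplus K''\to K'$.
\end{proof}

We next pass from forms to cochains. On a quasi-projective variety, the continuous semialgebraic simplices compute singular homology \cite{EW}. Algebraic forms can be integrated over these simplices, and Stokes' formula holds \cite{Huber}.

Let $m$ be the size of a generating set of $\kk$. Let $F'\subset F$ be a closed pair of quasi-projective varieties over $V^\gamma$, of dimension $\le m$. We let $\cS(F,F')$ be the canonical truncation $\tau^{\le2m}$ of its complex of relative semialgebraic cochains with coefficients in $L_\gamma$, and $\cS(F):=\cS(F,\emptyset)$. The truncation changes neither the cohomology nor the exactness of
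\begin{equation*}
 0\to\cS(F,F')\to\cS(F)\to\cS(F')\to0 .
\end{equation*}
Integration, combined with Lemma \ref{lem.zigzag}, gives a morphism
\begin{equation}\label{eq.comp}
 \tilde\cB(A,\gamma)\longrightarrow\cS(V^\gamma)^+ .
\end{equation}

\section{Crossed products of coordinate rings}

\subsection{Automorphisms of finite order}

In this subsection we fix an Azumaya algebra $A$ and an indexed set of pairs $(G,\gamma)$ acting on it. We assume that each $\gamma$ acts with finite order. These orders may be unbounded, and $\gamma$ may have infinite order in $G$. Our aim is to prove that \eqref{eq.comp} is an equivalence. As agreed, groups that depend on $\gamma$ are summed over all pairs.

Assume for now that $\kk$ is reduced. Let $Z\subset V$ be the singular locus and $I$ its ideal. Functorial resolution and principalization \cite[Theorems 3.35 and 3.36]{Kollar} give a projective birational morphism $\pi:Y\to V$ with the following properties. The variety $Y$ is smooth, $\pi$ is an isomorphism over $V\smallsetminus Z$, and the action of $\Aut(V)$ lifts to $Y$. Moreover, $I\cO_Y=\cO(-D)$ for a divisor $D$ whose support $E$ has simple normal crossings. None of these data depend on $\gamma$.

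\begin{lemma}\label{lem.AR}
Let $\cE$ be a vector bundle on $Y$ and $p>0$. The following towers are pro-zero:
\begin{equation*}
 H^p(Y,\cE(-nD)),\qquad H^0(Y,\cO(-nD))/I^n,\qquad\Tor^\kk_p(\kk/I^n,\kk/I^n).
\end{equation*}
\end{lemma}

\begin{proof}
Let $(M_n)$ be one of the first two. Then $\bigoplus M_n$ is finitely generated over $\bigoplus I^n$ \cite[3.3.2]{EGA}. Hence, for large $n$, the image of $M_{n+c}\to M_n$ is $I^cM_n$. It vanishes for large $c$, because $M_n$ is supported on $Z$. For the third tower, apply the Artin--Rees lemma to a resolution of $\kk/I^n$ by finitely generated free modules.
\end{proof}

The variety $Y^\gamma$ is smooth. Let $F$ be the union of its components that are not contained in $E$, and let $E_F:=(E\cap F)_{\rm red}$.

\begin{lemma}\label{lem.snc}
The divisor $E_F$ has simple normal crossings in $F$.
\end{lemma}

\begin{proof}
The element $\gamma$ permutes the components of $E$ through a point $y\in F$. For each orbit, of length $l$ say, choose a local equation $x$ of one member that is an eigenvector of $\gamma^l$. The eigenvalue is $1$, since $x|_F\neq0$. We use $x,\gamma x,\dots,\gamma^{l-1}x$ as equations for the orbit, and we complete all these equations to local coordinates by eigenvectors of $\gamma$. Then $F$ is defined by equating the coordinates within each orbit and setting the non-invariant eigenvectors to zero. The claim follows.
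\end{proof}

\begin{lemma}\label{lem.pro}
Let $\mathcal F^q_n:=\cL\otimes\Omega^q_F(-nD)$. The towers $H^p(F,\mathcal F^q_n)$ are pro-zero for $p>0$, and $\chi$ induces pro-isomorphisms
\begin{equation*}
 H_q\big(A,{}_\gamma(I^nA)\big)\longrightarrow H^0(F,\mathcal F^q_n).
\end{equation*}
\end{lemma}

\begin{proof}
On the components of $Y^\gamma$ that lie in $E$, the maps $\cO(-(n+1)D)\to\cO(-nD)$ restrict to zero. We may therefore work with $Y^\gamma$ in place of $F$.

Let $\cA=\pi^*A$, $\rho=\pi\times\pi$, and $\cA^e=\rho^*A^e$. On $Y\times Y$, the $\cA^e$-module $\cA$ lives on the diagonal and ${}_\gamma\cA$ lives on the graph of $\gamma$. For a vector bundle $\cE$ on $Y$, independent of $\gamma$, put $\mathcal M_n={}_\gamma(\cA\otimes\cE(-nD))$ and
\begin{equation*}
 T_n(\cE):=R\Gamma\big(Y\times Y,\ \cA\otimes^L_{\cA^e}\mathcal M_n\big).
\end{equation*}
The projection formula gives maps
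\begin{equation}\label{eq.two}
\begin{split}
 A\otimes^L_{A^e}{}_\gamma\big(A\otimes_\kk H^0(Y,\cE(-nD))\big)
 &\to A\otimes^L_{A^e}{}_\gamma\big(A\otimes_\kk R\Gamma(Y,\cE(-nD))\big)\\
 &\cong R\Gamma\big(Y\times Y,\ L\rho^*A\otimes^L_{\cA^e}\mathcal M_n\big)\to T_n(\cE).
\end{split}
\end{equation}

We claim that both arrows are pro-isomorphisms on homology. The cone of the first is computed by a spectral sequence with terms
\begin{equation*}
 H_s\big(A,{}_\gamma(A\otimes_\kk H^p(Y,\cE(-nD)))\big),\qquad p>0 .
\end{equation*}
For the second, let $\mathcal K_t$ be the homology sheaves of the cone of $L\rho^*A\to\cA$. They are coherent and supported on $E\times E$. We have $\mathcal M_n=\mathcal M_0(-nD')$, where $D'$ is the pull-back of $D$ from the untwisted factor. So the cone of the second arrow is computed by spectral sequences with terms
\begin{equation*}
 H^p\big(Y\times Y,\ \mathcal Tor^{\cA^e}_s(\mathcal K_t(-nD'),\mathcal M_0)\big).
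\end{equation*}
The towers $H^p(Y,\cE(-nD))$, $p>0$, and $\mathcal K_t(-nD')$ are pro-zero and \emph{do not depend on $\gamma$}. Each total degree involves only finitely many terms. This proves the claim. In particular, $H_j(T_n(\cE))$ is pro-zero for $j<0$.

The variety $Y$ is covered by $\gamma$-invariant affine open sets. Applying \eqref{eq.HKR} and Lemma \ref{lem.az} on these sets, we get a spectral sequence
\begin{equation}\label{eq.ss}
 E_2^{p,-q}=H^p\big(Y^\gamma,\ \cL\otimes\Omega^q_{Y^\gamma}\otimes\cE(-nD)\big)\ \Rightarrow\ H_{q-p}(T_n(\cE)),
\end{equation}
with $0\le p,q\le m$. We prove by descending induction on $p>0$ that $E_2^{p,-q}$ is pro-zero for all $q$ and all $\cE$. The bundle $\Omega^q_{Y^\gamma}$ is a direct summand of $\Omega^q_Y|_{Y^\gamma}$. Replacing $\cE$ with $\Omega^q_Y\otimes\cE$, we may thus assume that $q=0$. No differential ends at $E^{p,0}$. Those that start there end in columns $p'>p$, which are pro-zero by induction. Finally, $E_\infty^{p,0}$ is a subquotient of $H_{-p}(T_n(\cE))$, which is pro-zero. This completes the induction.

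Now take $\cE=\cO$. The first assertion is proved, and the edge maps of \eqref{eq.ss} are pro-isomorphisms. The second assertion follows from \eqref{eq.two} and Lemma \ref{lem.AR}.
\end{proof}

We now allow $\kk$ to have nilpotent elements again.

\begin{proposition}\label{prop.finite}
The morphism of families \eqref{eq.comp} is an equivalence.
\end{proposition}

\begin{proof}
We use induction on $\dim V$, starting with $V=\emptyset$. By Lemma \ref{lem.equiv}(c) we may assume that $\kk$ is reduced. Put $A_n=A/I^nA$, and let $K_n$ be the kernel of $\tilde\cB(A,\gamma)\to\tilde\cB(A_n,\gamma)$. By the induction hypothesis for $A_1$, it suffices to show that $K_1\to\cS(V^\gamma,Z^\gamma)^+$ is an equivalence.

Consider the complexes
\begin{equation*}
 \mathcal W_n^*:=\cL\otimes\Omega^*_F(\log E_F)(-nD),\qquad W_n:=H^0(F,\mathcal W_n^*).
\end{equation*}
Since $\mathcal F^q_n\subset\mathcal W^q_n\subset\mathcal F^q_{n-1}$, Lemma \ref{lem.pro} holds for $\mathcal W_n^q$ as well. The image of $K_n$ in $\cL\otimes\Omega^*_R$ lies in the submodule generated by $I^n$ and $d(I^n)$, so it pulls back into $W_n$. The forms in $W_n$ are regular and restrict to zero on each component of $E_F$. We obtain a commutative diagram of towers
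\begin{equation*}
\begin{CD}
 K_n @>{\alpha_1}>> W_n^+ @>{\alpha_2}>> \cS(F,E_F)^+\\
 @V{\alpha_3}VV @. @AA{\alpha_4}A\\
 K_1 @= K_1 @>>> \cS(V^\gamma,Z^\gamma)^+ .
\end{CD}
\end{equation*}
It remains to check that each $\alpha_i$ is an equivalence.

For $\alpha_1$, we use the change of rings spectral sequence
\begin{equation*}
 \Tor_s^{A_n^e}\big(\Tor_p^A(A_n,A_n),{}_\gamma A_n\big)\ \Rightarrow\ H_{s+p}(A,{}_\gamma A_n).
\end{equation*}
Since $A$ is flat over $\kk$, the rows $p>0$ are pro-zero by Lemma \ref{lem.AR}. So $H_q(A,{}_\gamma A_n)\to\HH_q(A_n,\gamma)$ is a pro-isomorphism. By the five lemma, so is $H_q(A,{}_\gamma(I^nA))\to H_q(K_n)$. The composite of the latter map with $\alpha_1$ is induced by $\chi$, and is a pro-isomorphism by Lemma \ref{lem.pro}. Hence Lemma \ref{lem.equiv}(a) applies to $\alpha_1$.

For $\alpha_2$, we use the relative algebraic de Rham theorem \cite[Chapters 3 and 5]{HM}. It identifies the hypercohomology of $\Omega^*_F(\log E_F)(-E_F)$ with $H^*(F,E_F;\CC)$, compatibly with integration. Replacing the twist by $-E_F$ with the twist by $-nD|_F$ does not change the hypercohomology, because the residues on the successive quotients are positive integers \cite[\S2]{EV}. Applying this on the $\mu_r$-cover of $F$, we get $\mathbb H^*(F,\mathcal W^*_n)\cong H^*(F,E_F;L_\gamma)$ for every $n\ge1$. By Lemma \ref{lem.pro}, the map $H^*(W_n)\to\mathbb H^*(F,\mathcal W^*_n)$ is a pro-isomorphism. Now apply Lemma \ref{lem.equiv}(a) and (b).

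The map $\alpha_3$ is an equivalence by Lemma \ref{lem.equiv}(c), since $A_n\to A_1$ has nilpotent kernel.

Finally, $F\to V^\gamma$ is proper, the preimage of $Z^\gamma$ is $E_F$, and the map is an isomorphism over $V^\gamma\smallsetminus Z^\gamma$. So $\alpha_4$ is an isomorphism on cohomology, and Lemma \ref{lem.equiv}(a) and (b) apply again.
\end{proof}

\subsection{Automorphisms of infinite order}

In this subsection $\gamma$ has infinite order, and we study its Euler class $e$. We start with Lie algebras.

\begin{lemma}\label{lem.lie}
Let $\Lambda$ be a finite dimensional commutative algebra generated by $x_1,\dots,x_m$. Let $\mfk h$ be a Lie algebra of derivations of $\Lambda$, and let $\xi\in\mfk h$ be central. Suppose that $\xi(f)^{m+1}\ne0$ for some $f\in\Lambda$. Choose $\phi\in\mfk h^*$ with $\phi(\xi)=1$, and let $c\in H^2(\mfk h/\CC\xi;\CC)$ be the class of $(a,a')\mapsto\phi([a,a'])$. Then $c^{m+1}=0$.
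\end{lemma}

\begin{proof}
We use $\Lambda$ as a ring of coefficients, with the \emph{trivial} action of $\mfk h$. The formula $\omega(a,a')=[a,a'](f)$ defines a $\Lambda$-valued $2$-cocycle on $\mfk h/\CC\xi$. Its class is $\xi(f)\otimes c$, because the $1$-cochain $a\mapsto a(f)-\phi(a)\xi(f)$ vanishes on $\xi$.

Lifting $\Lambda$ linearly to the polynomial ring and differentiating, we get linear maps $\partial_i:\Lambda\to\Lambda$ such that $a(y)=\sum_ia(x_i)\partial_i(y)$ for all derivations $a$ and all $y\in\Lambda$. Then
\begin{equation*}
 \omega=\sum_{i=1}^m\alpha_i\wedge\beta_i,\qquad\alpha_i(a)=a(x_i),\quad\beta_i(a)=\partial_i(a(f)).
\end{equation*}
So $\omega^{m+1}=0$ as a cochain on $\mfk h$, and hence as a cochain on $\mfk h/\CC\xi$. Thus $\xi(f)^{m+1}\otimes c^{m+1}=0$ in $\Lambda\otimes H^*(\mfk h/\CC\xi;\CC)$.
\end{proof}

\begin{lemma}\label{lem.bundle}
Let $N$ act holomorphically on a complex manifold $\Sigma$ of dimension $\le m$. Let $\sH$ be a linear algebraic group and $h\in\sH$ a central element. Let $Q\to\Sigma$ be a $G$-equivariant holomorphic principal $\sH$-bundle on which $\gamma$ acts as $h$. Assume one of the following.
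\begin{enumerate}
\item[(a)] The value at $h$ of some algebraic character of $\sH$ is not a root of unity.
\item[(b)] The group $\sH$ is closed in $\Aut(\Lambda)$, with $\Lambda$ as in Lemma \ref{lem.lie}. In the Jordan decomposition $h=h_s\exp\xi$, the element $h_s$ has finite order, and $\xi(f)^{m+1}\ne0$ for some $f\in\Lambda$.
\end{enumerate}
Then $e^{(m+1)^2}=0$ in $H^*_N(\Sigma;\CC)$.
\end{lemma}

\begin{proof}
If a class $y\in H^*_N(\Sigma;\CC)=H^*_N(\Sigma;\Omega^*)$ vanishes in $H^*_N(\Sigma;\cO)$, then it comes from $\Omega^{\ge1}$. Since $\Omega^{\ge m+1}=0$, we then have $y^{m+1}=0$. This is Bott's argument, and we use it in both cases.

(a) The character gives a $G$-equivariant line bundle on which $\gamma$ acts by a scalar $\lambda=\exp(2\pi i\theta)$, with $\theta\in\CC\smallsetminus\mathbb Q$. The Hochschild--Serre spectral sequence gives an exact sequence
\begin{equation*}
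 H^1_G(\Sigma;\cO^*)\longrightarrow H^0_N(\Sigma;\cO^*)\xrightarrow{\ \cup\,e\ }H^2_N(\Sigma;\cO^*),
\end{equation*}
in which the line bundle maps to $\lambda$. So $\lambda\cup e=0$. By the exponential sequence, there is $z\in H^2_N(\Sigma;\ZZ)$ such that $\theta e-z$ vanishes in $H^2_N(\Sigma;\cO)$. Hence $(\theta e-z)^{m+1}=0$ in $H^*_N(\Sigma;\CC)$.

Choose a field automorphism of $\CC$ that sends $\theta$ to some $\theta'\ne\theta$, and apply it to the coefficients. Since $e$ and $z$ are integral, we get $(\theta'e-z)^{m+1}=0$. The binomial formula then gives $((\theta-\theta')e)^{2m+1}=0$, which suffices.

(b) The Zariski closure of $h^\ZZ$ is $\sH_1=h_s^\ZZ\times\exp(\CC\xi)$. Let $\ell:\sH_1\to\CC$ be the algebraic homomorphism with $\ell(h)=1$, and put $\bar\sH=\sH/\sH_1$. The additive torsor $\sH/\ker\ell\to\bar\sH$ is trivial, since its base is affine. So there is a regular function $w$ on $\sH$ with $w(gh_1)=w(g)+\ell(h_1)$ for $h_1\in\sH_1$.

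Let $M$ be the span of the translates of $w$. It is a rational $\sH$-module, with invariant maps $\CC\xrightarrow{\iota}M\xrightarrow{\varepsilon}\CC$. Here $\iota$ is the inclusion of the constants, $\varepsilon(w)=1$, $\varepsilon\iota=0$, and $h-1=\xi=\iota\varepsilon$ on $M$. The sequence \eqref{eq.triple} then defines a class $\epsilon\in H^2(\bar\sH;\CC)$ in the cohomology of the algebraic group $\bar\sH$.

We compute the restriction of $\epsilon$ to $\mfk h/\CC\xi$, where $\mfk h=\operatorname{Lie}\sH$. Choose a linear retraction $\sigma:\ker\varepsilon\to\CC$ and put $\phi(a)=\sigma(aw)$, so that $\phi(\xi)=1$. The restriction is represented by the coboundary of the cochain $a\mapsto aw-\iota\phi(a)\in\ker\varepsilon$. This coboundary is $\phi([a,a'])$, so the restriction is the class $c$ of Lemma \ref{lem.lie}.

By \cite[\S5]{Hochschild}, the cohomology of a complex linear algebraic group injects into that of the Lie algebra of its unipotent radical. It thus injects into that of its own Lie algebra. Therefore $\epsilon^{m+1}=0$.

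The associated bundle construction for $Q$ is an exact functor from rational $\bar\sH$-modules to $N$-equivariant $\cO$-modules. It induces a ring morphism $H^*(\bar\sH;\CC)\to H^*_N(\Sigma;\cO)$. The bundle associated with $M$ is an Euler triple, so $\epsilon$ maps to $e$ by Lemma \ref{lem.triple}. Thus $e^{m+1}$ vanishes in $H^*_N(\Sigma;\cO)$, and Bott's argument completes the proof.
\end{proof}

\begin{theorem}\label{thm.euler}
Let $G$ act on an affine variety $X$ whose coordinate ring has $m$ generators. Suppose that no $\gamma^j$, $j\ge1$, fixes an irreducible component of $X$ pointwise. Then
\begin{equation*}
 e^{(2m+1)(m+1)^3}=0\quad\text{in }H^*_N(X^\gamma;\CC).
\end{equation*}
\end{theorem}

\begin{proof}
Put $c=(2m+1)(m+1)^2$. We shall prove that every closed $G$-invariant subvariety $F\subset X^\gamma$ has a dense invariant Zariski open subset $j:U\to F$ on which $e^c=0$.

This implies that $e^{c(\dim F+1)}=0$ on $F$, and hence the theorem. Indeed, by induction $e^{c\dim F}$ vanishes on $F\smallsetminus U$. So it comes from $H^*_N(F;j_!\CC)$, on which $H^*_N(F;\CC)$ acts through $H^*_N(U;\CC)$.

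To construct $U$, we may assume that $G$ permutes the components of $F$ transitively. Fix $k\ge1$. The algebras $\Lambda_{k,y}=\cO_{X,y}/\mfk m_y^{k+1}$, for $y\in F$, are the fibers of a $G$-equivariant coherent sheaf of algebras on $F$. Over a smooth dense invariant open set, this sheaf is a vector bundle, of rank $n$ say. The element $\gamma$ acts on each fiber. Writing the product and $\gamma$ in a basis gives a morphism from the frame bundle to
\begin{equation*}
 \operatorname{Hom}(\CC^n\otimes\CC^n,\CC^n)\times\operatorname{End}(\CC^n),
\end{equation*}
which is $GL_n$-equivariant and $G$-invariant. The closure of its image is irreducible. By Rosenlicht's theorem \cite{Rosenlicht}, a dense open subset of this closure has a geometric quotient by $GL_n$.

We obtain a dense invariant open set $U_k\subset F$ and a $G$-invariant morphism $\varphi_k:U_k\to T_k$ to an irreducible variety. It is dominant on each component, and the pairs $(\Lambda_{k,y},\gamma)$ are isomorphic along each of its fibers. After shrinking $T_k$, we may assume that $T_k$ and $\varphi_k$ are smooth, and that $\varphi_k$ is a topologically locally trivial fibration \cite[5.1]{Verdier}.

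By Baire's theorem, there is a point $x\in\bigcap_kU_k$. Let $\Sigma_k$ be the fiber of $\varphi_k$ through $x$. Let $h$ be the automorphism of $\Lambda_{k,x}$ given by $\gamma$, and let $\sH$ be its centralizer in $\Aut(\Lambda_{k,x})$. The frames over $\Sigma_k$ map to a single orbit $GL_n/\sH$. Hence the isomorphisms $(\Lambda_{k,x},\gamma)\to(\Lambda_{k,y},\gamma)$, for $y\in\Sigma_k$, form a holomorphic principal $\sH$-bundle. It is $G$-equivariant, and $\gamma$ acts on it as $h$.

We now choose $k$. If $\gamma$ has an eigenvalue on $\mfk m_x/\mfk m_x^2$ that is not a root of unity, we take $k=1$. The determinant on the corresponding generalized eigenspace is then a character as in Lemma \ref{lem.bundle}(a).

Otherwise, some $\gamma^l$, $l\ge1$, is unipotent on every $\Lambda_{k,x}$. Then $\xi=\frac1l\log\gamma^l$ is a derivation of $\widehat\cO_{X,x}$. It is nonzero, since otherwise $\gamma^l$ would fix the components through $x$ pointwise. Choose $f$ with $\xi(f)\ne0$. The ring $\widehat\cO_{X,x}$ is reduced, so $\xi(f)^{m+1}\ne0$ in $\Lambda_{k,x}$ for large $k$. For such $k$, Lemma \ref{lem.bundle}(b) applies.

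In both cases, $e^{(m+1)^2}=0$ on $\Sigma_k$. Let $O\subset T_k$ be open and contractible. The inclusion of any fiber into $\varphi_k^{-1}(O)$ is equivariant and is an ordinary homotopy equivalence, so it induces an isomorphism on $H^*_N$. As $T_k$ is connected, $e^{(m+1)^2}$ vanishes on every $\varphi_k^{-1}(O)$. The open stars of a barycentrically subdivided triangulation give a cover of $T_k$ by $2m+1$ open sets, each a disjoint union of contractible ones. Therefore $e^c=0$ on $U:=U_k$.
\end{proof}

\subsection{Crossed products}

Let $G$ act on a finite type algebra $A$ with center $\kk$. We call a minimal prime ideal $\mfk p$ of $A$ \emph{periodic} if some $\gamma^j$, $j\ge1$, acts trivially modulo $\mfk p$, that is, $\gamma^j(a)-a\in\mfk p$ for all $a\in A$. Let $V_\infty\subset V$ be the union of the zero sets of $\mfk p\cap\kk$ over the minimal primes that are not periodic. It is $G$-invariant, and it is empty if $\gamma$ has finite order.

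Part (b) of the next lemma is an algebraic counterpart of the module structure in \cite[Corollary 4.15]{Crainic}.

\begin{lemma}\label{lem.kill}
There is an integer $\kappa$, depending only on $A$, with the following properties whenever $\gamma$ has infinite order.
\begin{enumerate}
\item[(a)] We have $e^\kappa=0$ in $H^*_N(V_\infty^\gamma;\CC)$.
\item[(b)] Let $M$ be a finitely generated $\kk$-module supported on $V_\infty$, with a semilinear $G$-action for which $\gamma$ acts trivially. Then $e^\kappa$ annihilates $H_*(N;M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\mfk p$ be a minimal prime that is not periodic. The ring $\kk/(\mfk p\cap\kk)$ is a domain, with fraction field $\mathbb K$ say, and $A/\mfk p$ is torsion-free over it. Hence the kernel $\mfk P$ of
\begin{equation*}
 \Sym_\kk(A)\longrightarrow\Sym_{\mathbb K}(\mathbb K\otimes_\kk A/\mfk p)
\end{equation*}
is a homogeneous prime ideal, with parts $\mfk p\cap\kk$ in degree zero and $\mfk p$ in degree one. Let $X\subset\operatorname{Spec}\Sym_\kk(A)$ be the union of the zero sets of these finitely many ideals $\mfk P$. It is $G$-invariant and contains $V_\infty$ as its zero section. Looking at degree one, we see that no $\gamma^j$ fixes a component of $X$ pointwise. We apply Theorem \ref{thm.euler}, with $m$ the size of a generating set of $\Sym_\kk(A)$, and restrict to $V_\infty^\gamma$.

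(b) The group $N$ acts on $R_1=\kk/\operatorname{Ann}M$, whose variety $F$ lies in $V_\infty^\gamma$. It suffices to show that $e^\kappa=0$ in $H^*(N;R_1)$.

Let $\cB(R_1,1)=\bigoplus_p\cB^{(p)}$ be the Hodge decomposition \cite[4.5 and 4.6]{Loday}. The operator $b$ preserves $p$, the operator $B$ raises it by one, and $\cB^{(0)}=R_1$. The map $\chi$ vanishes on $\cB_q^{(p)}$ for $q\ne p$. Let $\mathcal D$ be the complex $\mathcal D_j=\prod_p\cB^{(p)}_{j+2p}$, with differential $b+B$. Projection to $p=0$ and integration give $N$-equivariant chain maps
\begin{equation*}
 R_1\longleftarrow\mathcal D\longrightarrow\cS(F)^-
\end{equation*}
that preserve the cycle $1$. (The coefficients of $\cS(F)$ are constant here.)

The product of the even shifts of the second map is the map of periodic complexes induced by \eqref{eq.comp} for $R_1$ and the trivial group. That map is a quasi-isomorphism by Proposition \ref{prop.finite}, and hence so is $\mathcal D\to\cS(F)^-$. Therefore $H^*(N;\CC)\to H^*(N;R_1)$ factors through $H^*_N(F;\CC)$, and (a) applies.
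\end{proof}

\begin{theorem}\label{thm.pro}
Let $A$ be an Azumaya algebra with finitely generated center. For any indexed set of pairs $(G,\gamma)$ acting on $A$, there are isomorphisms of pro-vector spaces
\begin{equation*}
 \bHP_j\big(\cB(A,\gamma)\big)\ \cong\ \bHP_j\big(\cS(V^\gamma)^-\big).
\end{equation*}
\end{theorem}

\begin{proof}
By Lemma \ref{lem.equiv}(c) we may assume that $\kk$ is reduced. The minimal primes of $A$ correspond to the components of $V$. Let $V_0$ be the union of the periodic ones, so that $V=V_0\cup V_\infty$. Let $A_0$ be the restriction of $A$ to $V_0$. There are finitely many possibilities for $V_0$, so we may assume that it is the same for all pairs.

Each $\gamma$ acts on $A_0$ with finite order. Proposition \ref{prop.finite} and Lemma \ref{lem.equiv}(a) and (b) thus prove the theorem for $A_0$. If $V_\infty=\emptyset$, we are done. Otherwise every $\gamma$ has infinite order, and it remains to show that the two families
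\begin{equation*}
 K:=\ker\big(\cB(A,\gamma)\to\cB(A_0,\gamma)\big)\qquad\text{and}\qquad\cS(V^\gamma,V_0^\gamma)^-
\end{equation*}
are negligible.

The $\kk$-modules $H_q(K)$ are finitely generated and supported on $V^\gamma$. At a point of $V^\gamma\smallsetminus V_\infty$, the localizations of $A$ and $A_0$ coincide. So $H_q(K)$ is supported on $V_\infty$, and $K$ is negligible by Lemmas \ref{lem.kill}(b) and \ref{lem.equiv}(d).

By excision, $\cS(V^\gamma,V_0^\gamma)$ is quasi-isomorphic to the cochain complex of the pair $(V_\infty^\gamma,V_\infty^\gamma\cap V_0^\gamma)$ with coefficients in $L_\gamma$. This complex is an equivariant module over the cochain algebra of $V_\infty^\gamma$. By Lemma \ref{lem.kill}(a), $e^\kappa$ annihilates its $N$-homology. The second family is thus negligible by Lemma \ref{lem.burg}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm.main} and \ref{thm.nc}]
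Each of the two summands of the cyclic complex of $A\rtimes\Gamma$ has a Milnor exact sequence
\begin{equation}\label{eq.milnor}
 0\to{\varprojlim_k}^1\,\HC_{q+1+2k}\to\HP_q\to\varprojlim_k\,\HC_{q+2k}\to0 .
\end{equation}
By Proposition \ref{prop.decomp}, the towers in it are $\bHP_*(\cB(A,\gamma))$, for the pairs $(C_\gamma,\gamma)$ with $\conj\gamma$ of finite, respectively infinite, order.

Suppose that $A$ is Azumaya, which includes the commutative case. We apply Theorem \ref{thm.pro} and Lemma \ref{lem.burg}. For the classes of finite order, we get the tower $\big(\bigoplus_{k\le n}\cH^\fin_{q+2k}\big)_n$, with the projections as maps. The sums over $k$ are finite, so the limit is $\prod_k\cH^\fin_{q+2k}$, and $\varprojlim^1$ vanishes. This proves (i). For the classes of infinite order, we get the tower $(\cH^\infty_{q+2n})_n$, and \eqref{eq.milnor} becomes (ii). Theorem \ref{thm.nc}(a) is proved as well.

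Now assume the hypothesis of Theorem \ref{thm.nc}(b). If $\gamma$ has infinite order, then no minimal prime is periodic. The intersection of the minimal primes is nilpotent, so $V_\infty=V$. Lemma \ref{lem.kill}(b) then applies to every $\HH_q(A,\gamma)$. By Lemma \ref{lem.equiv}(d), the towers in \eqref{eq.milnor} are pro-zero, so $\HP^\infty_*=0$. Theorem \ref{thm.main}(iii) is the commutative case of this statement.
\end{proof}

\begin{remark}\label{rem.heis}
The periodic cyclic homology of the individual conjugacy classes does not determine that of the crossed product. Let $A=\CC$, and let $\Gamma$ be the free product of the integral Heisenberg groups of all dimensions $2n+1\ge3$. For $\gamma\ne1$, the group $N_\gamma$ is finitely generated and nilpotent. Its complex homology vanishes in large degrees, so each nontrivial class has zero periodic cyclic homology.

However, a generator of the center of the $n$th factor has $N_\gamma=\ZZ^{2n}$ and $e_\gamma^n\ne0$. The images of $\cH^\infty_{2k}\to\cH^\infty_0=\bigoplus_{\conj\gamma\ne1}\CC$ thus form a decreasing sequence of coordinate subspaces that does not stabilize. Its $\varprojlim^1$ is nonzero. Since $\varprojlim^1$ is right exact, we get $\HP_1^\infty(\CC[\Gamma])\ne0$. So neither the first term in (ii) nor the hypothesis in (iii) can be dropped.
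\end{remark}

\begin{remark}
It is observed in \cite{BDN} that \eqref{eq.BDN} fails for $A=M_2(\CC)$, with $\Gamma=(\ZZ/2\ZZ)^2$ acting by conjugation with two anticommuting involutions. Theorem \ref{thm.nc}(a) accounts for this. For $\gamma\ne1$, the group $\Gamma$ acts on the line $L_\gamma$ by a nontrivial character, so only the identity contributes.
\end{remark}

\section{Polynomial automorphisms and the Markov surface}

Let $\Gamma$ be any torsion-free group of polynomial automorphisms of $\CC^n$. Theorem \ref{thm.main} gives
\begin{equation*}
 \HP_q\big(\CC[X_1,\dots,X_n]\rtimes\Gamma\big)\ \cong\ \prod_{k\in\ZZ}H_{q+2k}(\Gamma;\CC),
\end{equation*}
whatever the fixed point schemes of the elements of $\Gamma$ may be.

For a singular example, let $V\subset\CC^3$ be the Markov surface $x^2+y^2+z^2=xyz$, which has a node at the origin. Let $\Gamma$ be generated by the involution $\sigma(x,y,z)=(x,y,xy-z)$ and its two analogues. By \cite{ElHuti}, $\Gamma$ is the free product of three groups of order two. Its torsion classes are those of the identity and of the three generators, and each generator has a centralizer of order two.

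The set $V^\sigma$ is the curve $4(x^2+y^2)=x^2y^2$. The substitution $(x,y)\mapsto(1/x,1/y)$ shows that it is a conic with four points removed and two points identified. So its Betti numbers are $1$ and $4$.

The surface $V$ is a double cover of $\CC^2$ branched along this curve, so its Euler characteristic is $5$. It is also the complement of three lines, with independent classes, in a nodal cubic surface. Hence $H^1(V;\CC)=0$ and $H^2(V;\CC)=\CC^4$. Since $V/\sigma=\CC^2$, each generator acts on $H^2(V;\CC)$ by $-1$.

The homology of $\Gamma$ with trivial coefficients is $\CC$, in degree zero. With coefficients in the sign character it is $\CC^2$, in degree one. The identity therefore contributes $\cH_0(1)=\CC$ and $\cH_{-1}(1)=\CC^8$. Adding the contributions of the three involutions, we obtain the following result.

\begin{theorem}
For the Markov surface $V$ and the group $\Gamma$ above,
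\begin{equation*}
 \HP_0(\cO[V]\rtimes\Gamma)\cong\CC^4\qquad\text{and}\qquad\HP_1(\cO[V]\rtimes\Gamma)\cong\CC^{20}.
\end{equation*}
\end{theorem}

\end{document}
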